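\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{{\rm d}}
\DeclareMathOperator{\dom}{dom}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\title{Bregman variation of martingales in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct the Bregman variation and prove its It\^o-type isometry for lower semicontinuous convex functions on separable Banach spaces, without growth or smoothness conditions. We characterize the functions for which an integrable variation forces a local martingale to be a martingale, and we compute the defect of the isometry. As an application, we obtain Burkholder--Davis--Gundy inequalities with constants independent of the space.
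\end{abstract}
\maketitle

\section{Introduction and preliminaries}

The quadratic variation of a real local martingale $X$ is the only nondecreasing process which starts from $X_0^2$, jumps by $(\Delta X)^2$, and differs from $X^2$ by a local martingale. Bogdan, Kutek and Pietruska-Pa\l uba \cite{BKP} replaced the square by a $C^1$ Young function $\phi$ and introduced the \emph{Bregman variation}
\begin{equation}\label{e.old}
V^\phi(X)_t=\phi(X_t)-\int_0^t\phi'(X_{s-})\,\dd X_s,\quad t\ge0.
\end{equation}
Their main result \cite[Theorem 2.5]{BKP} concerns \emph{moderate} $\phi$, meaning that both $\phi$ and its Legendre transform $\phi^*$ satisfy the doubling condition $\Delta_2$. It says that a real local martingale $X$ is a $\phi$-integrable martingale if and only if $V^\phi(X)$ is integrable, and that then
\begin{equation}\label{e.iso}
\EE\phi(X_t)=\EE V^\phi(X)_t,\quad t\ge 0.
\end{equation}

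In this work we find the exact scope of that theorem. We let $X$ take values in an arbitrary separable Banach space $E$, and we let $\phi:E\to[0,\infty]$ be convex and lower semicontinuous. The $\phi$-isometry \eqref{e.iso} for martingales turns out to need no growth, symmetry or smoothness of $\phi$, and no geometric property of $E$. The equivalence for local martingales holds \emph{if and only if}
\begin{equation}\label{e.G}\tag{G}
\{\phi^*<\infty\}\ \text{ has nonempty norm interior and is weak$^*$ dense in }E^*.
\end{equation}
For $E=\R^d$ this means that $\phi(x)/|x|\to\infty$ as $|x|\to\infty$, so every Young function qualifies. For $L^1$-bounded local martingales, the two sides of \eqref{e.iso} differ by the integral of the recession function of $\phi$ against a measure that does not depend on $\phi$.

On the line, $\Delta_2$ is removed by a short argument, in which Jensen's inequality takes the place of Doob's. General convex functions of one variable also appear in the Hardy--Stein identities of Klimsiak and Rozkosz \cite{KR}. In $\R^d$, convex functions of semimartingales were decomposed by Bouleau \cite{B81,B84}, who allowed arbitrary measurable subgradients; see also Carlen and Protter \cite{CP} and Grinberg \cite{Gr}. In infinite dimensions the main difficulty is the existence of $V^\phi(X)$. General Banach spaces have no theory of stochastic integration that would give a meaning to \eqref{e.old}. Even the splitting of martingales into continuous and purely discontinuous parts requires the UMD property; see Yaroslavtsev \cite{Y1}. We therefore build $V^\phi(X)$ from its jumps.

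The paper is organized as follows. The rest of this section fixes the setting. In Subsections~\ref{s.jumps} and~\ref{s.constr} we estimate the jumps, construct $V^\phi(X)$, and approximate it by sums of Bregman divergences. The main result is Theorem~\ref{t.main}, and the defect of the isometry is computed in Theorem~\ref{t.defect}. Section~\ref{s.app} contains the Burkholder--Davis--Gundy inequalities and examples. Appendix~\ref{a} states the results from martingale theory that we quote.

Throughout, $E$ is a separable real Banach space, and $\la\ell,x\ra$ is the pairing of $\ell\in E^*$ with $x$ in $E$ or $E^{**}$. An $E^*$-valued map $H$ is called Borel, or predictable, if $\la H,x\ra$ is so for each $x\in E$. Vector-valued expectations are Bochner integrals, and $0\cdot\infty:=0$.

\subsection{Convex functions}
We always assume that $\phi:E\to[0,\infty]$ is convex and lower semicontinuous, and that $\dom\phi:=\{\phi<\infty\}$ is nonempty. Let $U$ be the interior of $\dom\phi$, possibly empty. On $U$, the function $\phi$ is locally Lipschitz and its subdifferential $\partial\phi$ is nonempty. Every selection of $\partial\phi$ is norm-to-weak$^*$ continuous at the points of $U$ where $\phi$ is G\^ateaux differentiable. For these facts see \cite[Sections 1--3]{Ph}.

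Let $\phi^*(\ell):=\sup_x(\la\ell,x\ra-\phi(x))$. Then $0\in\dom\phi^*$ and, by the Fenchel--Moreau theorem,
\begin{equation}\label{e.FM}
\phi(x)=\sup_{\ell\in\dom\phi^*}\big(\la\ell,x\ra-\phi^*(\ell)\big),\quad x\in E.
\end{equation}
Since $E$ is separable, countably many $\ell$ suffice here, so the conditional Jensen inequality holds for $\phi$. The \emph{recession function} of $\phi$ is
\[
\phi^\infty(\theta):=\sup_{\ell\in\dom\phi^*}\la\ell,\theta\ra\in[0,\infty],\quad\theta\in E^{**}.
\]
For $x\in\dom\phi$ and $v\in E$, \eqref{e.FM} gives
\begin{equation}\label{e.rec}
\phi(x+rv)\le\phi(x)+r\phi^\infty(v),\quad r\ge0,\qquad\text{and}\qquad \lim_{r\to\infty}\phi(x+rv)/r=\phi^\infty(v).
\end{equation}

Condition \eqref{e.G} is the conjunction of the following two conditions:
\begin{itemize}
\item[(G1)] There are $\ell\in E^*$ and $c,C>0$ such that $\phi(x)\ge\la\ell,x\ra+c\|x\|-C$ for all $x\in E$.
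\item[(G2)] $\phi^\infty(v)=\infty$ for every $v\in E\setminus\{0\}$.
\end{itemize}
Indeed, (G1) says that $\phi^*\le C$ on the ball of radius $c$ about $\ell$, and $\phi^*$ is locally bounded in the interior of its domain. By the Hahn--Banach theorem, (G2) says that the convex set $\dom\phi^*$ is weak$^*$ dense. If $E$ is reflexive, then \eqref{e.G} means that $\dom\phi^*=E^*$, because a weakly dense convex set with an interior point is the whole space.

\subsection{Bregman divergence}
Let $\phi_n$ be the supremum in \eqref{e.FM} restricted to $\|\ell\|\le n$. It is convex and $n$-Lipschitz, and $0\le\phi_n\uparrow\phi$. If $\ell\in\partial\phi(x)$ and $\|\ell\|\le n$, then $\phi_n(x)=\phi(x)$ and $\ell\in\partial\phi_n(x)$. Conversely, if $\phi_n(x)=\phi(x)$, then $\partial\phi_n(x)\subset\partial\phi(x)$. Therefore
\[
D:=\{x:\partial\phi(x)\ne\emptyset\}=\textstyle\bigcup_n\{\phi_n=\phi\}
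\]
is a Borel set. Closed balls of $E^*$ are weak$^*$ compact and metrizable. By the Kuratowski--Ryll-Nardzewski theorem, each $\partial\phi_n$ has a Borel selection, and hence so does $\partial\phi$ on $D$.

We fix an \emph{arbitrary} Borel map $g:E\to E^*$ with $g(x)\in\partial\phi(x)$ for $x\in D$. The Bregman divergence is
\[
F_\phi(x,y):=\phi(y)-\phi(x)-\la g(x),y-x\ra,\quad x\in\dom\phi,\ y\in E,
\]
and we put $F_\phi(x,x):=0$ for all $x\in E$. For $F_{\phi_n}$ we use a Borel selection $g_n$ of $\partial\phi_n$ which equals $g$ on $\{x\in D:\|g(x)\|\le n\}$.

\subsection{Local martingales}
Filtrations satisfy the usual conditions. Local martingales are adapted and c\`adl\`ag, with integrable initial value. (For a Young function, each of the two conditions in \cite[Theorem 2.5]{BKP} makes $X_0$ integrable.) We write $\Delta X_t:=X_t-X_{t-}$ for $t>0$, $X^\tau_t:=X_{t\wedge\tau}$, and $X_t^*:=\sup_{s\le t}\|X_s\|$. Bounded stopping times $T_n\uparrow\infty$ form a \emph{reducing sequence} if each $X^{T_n}$ is a martingale and $\EE X^*_{T_n}<\infty$. Every local martingale has one.

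The divergence of a jump has to come from a subgradient or from the directional derivative $\phi'(x;v):=\lim_{\varepsilon\downarrow0}(\phi(x+\varepsilon v)-\phi(x))/\varepsilon$. Accordingly, we call an $E$-valued local martingale $X$ \emph{admissible} if, almost surely, at each jump time $t$,
\[
\text{either}\quad X_{t-}\in D,\qquad\text{or}\quad X_{t-}\in\dom\phi\ \text{ and }\ \la g(X_{t-}),\Delta X_t\ra=\phi'(X_{t-};\Delta X_t).
\]
Then $F_\phi(X_{t-},X_t)\ge0$ for all $t>0$. \emph{Admissibility is automatic if $\phi$ is finite, if the left limits of $X$ lie in $U$, or if $X$ is continuous.}

\section{Bregman variation of local martingales}

\begin{dfn}\label{d.V}
A Bregman variation, or $\phi$-variation, of an admissible local martingale $X$ is a real-valued nondecreasing process $V$ such that $\phi(X)-V$ is a (c\`adl\`ag) local martingale and
\[
V_0=\phi(X_0),\qquad V_t-V_{t-}=F_\phi(X_{t-},X_t),\quad t>0.
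\]
\end{dfn}

The difference of two such processes is a continuous local martingale of finite variation starting from $0$. So $V$ is unique, and we denote it by $V^\phi(X)$. By uniqueness, $V^\phi(X^\tau)=V^\phi(X)^\tau$, and $V^\phi(X)$ exists as soon as $V^\phi(X^{T_n})$ exists for some stopping times $T_n\uparrow\infty$. The process \eqref{e.old} is nondecreasing by \cite[Corollary 2.4]{BKP}, so Definition~\ref{d.V} extends \eqref{e.old}. Note that $V^\phi(X)$ is right-continuous exactly when $\phi(X)$ is; see Subsection~\ref{s.ex}.

\subsection{The jumps}\label{s.jumps}
The construction rests on the following estimate. The selection of the subdifferential may be discontinuous, so we cannot simply pass to the limit in discrete sums. We first shift the martingale slightly against the mean direction of its jumps, and then use the monotonicity of the subdifferential. This is a variant of Minty's device \cite{Mi}; a different perturbation is used in $\R^d$ in \cite{Gr}.

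\begin{lem}\label{l.jumps}
Let $h:E\to\R$ be convex and $L$-Lipschitz, and let $F_h$ be defined by any Borel selection $\gamma$ of $\partial h$. If $X$ is a martingale and $\EE X_t^*<\infty$, then
\[
\EE\sum_{0<r\le t}F_h(X_{r-},X_r)\le\EE[h(X_t)-h(X_0)].
\]
\end{lem}

\begin{proof}
Fix $\varepsilon>0$ and $N\in\mathbb N$. By Jensen's inequality, stopping $X$ at its $N$-th jump of norm greater than $\varepsilon$ does not increase the right-hand side. By monotone convergence, it thus suffices to estimate the sum over
\[
J:=\{r\in(0,t]:\|\Delta X_r\|>\varepsilon\},
\]
assuming that $J$ has at most $N$ elements.

Define a finite measure $\mu$ on $\Omega\times(0,t]$ by $\int Z\,\dd\mu:=\EE\sum_{r\in J}Z_r$. Then $\Delta X\in L^1(\mu;E)$. Let $b$ be its conditional expectation under $\mu$, given the predictable $\sigma$-algebra. Approximating $\Delta X$ by simple functions, we get
\begin{equation}\label{e.b}
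\int\la H,\Delta X\ra\,\dd\mu=\int\la H,b\ra\,\dd\mu
\end{equation}
for every bounded predictable $E^*$-valued process $H$. Consider
\[
Y=\sum_{j=0}^{m-1}y_j\mathbf 1_{(s_j,s_{j+1}]},\qquad 0=s_0<\dots<s_m=t,
\]
where the $y_j$ are $E$-valued, $\cF_{s_j}$-measurable, and bounded in norm by some constant $c$. Such processes are dense among the predictable elements of $L^1(\mu;E)$.

Let $\delta>0$. Let $\pi_n$ be deterministic partitions of $(0,t]$ into intervals $I=(u,v]$, refining the above one, with mesh tending to $0$. Denote by $Y_I$ the value of $Y$ on $I$, and put
\[
G_I:=F_h(X_u-\delta Y_I,X_v-\delta Y_I)\ge0,\qquad H^n_r:=\gamma(X_u-\delta Y_I)\ \text{ for }r\in I,\qquad H_r:=\gamma(X_{r-}).
\]
The linear terms in $G_I$ have mean zero, so
\begin{equation}\label{e.up}
\EE\sum_{I\in\pi_n}G_I=\sum_{j=0}^{m-1}\EE\big[h(X_{s_{j+1}}-\delta y_j)-h(X_{s_j}-\delta y_j)\big]\le\EE[h(X_t)-h(X_0)]+2mLc\delta.
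\end{equation}
For a lower bound we keep only the intervals that meet $J$, and we write
\[
\sum_{I\cap J\ne\emptyset}G_I=\sum_{r\in J}\big(h(X_r-\delta Y_r)-h(X_{r-}-\delta Y_r)-\la H^n_r,\Delta X_r\ra\big)+e_n.
\]
For large $n$ the points of $J$ lie in different intervals. If $r\in(u,v]\in\pi_n$, then $X_u\to X_{r-}$ and $X_v\to X_r$. Hence $e_n\to0$ a.s. Also $|e_n|\le8NLX^*_t$, so $\EE e_n\to0$. By \eqref{e.b} and \eqref{e.up},
\[
\int F_h(X_-,X)\,\dd\mu\le\EE[h(X_t)-h(X_0)]+2(m+N)Lc\delta+\limsup_{n\to\infty}\int\la H^n-H,b\ra\,\dd\mu.
\]

Since $\partial h$ is monotone, $\la H^n_r-H_r,X_u-\delta Y_r-X_{r-}\ra\ge0$ for $r\in(u,v]\in\pi_n$. Consequently,
\[
\la H_r^n-H_r,b_r\ra\le\frac{2L}\delta\|X_u-X_{r-}\|+2L\|b_r-Y_r\|.
\]
By dominated convergence, the upper limit above is at most $2L\int\|b-Y\|\,\dd\mu$. We let $\delta\to0$, and then $Y\to b$ in $L^1(\mu;E)$.
\end{proof}

\subsection{Construction and approximation}\label{s.constr}

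\begin{thm}\label{t.exist}
Let $X$ be an admissible local martingale. Then $V^\phi(X)$ exists in each of the following cases:
\begin{itemize}
\item[(A)] $\EE\phi(X_{T_n})<\infty$ for all $n$, for some reducing sequence $(T_n)$.
\item[(B)] Almost surely, all the values and left limits of $X$ lie in $U$.
\end{itemize}
In particular, if $\phi$ is finite, then every local martingale has a $\phi$-variation, and it is c\`adl\`ag.
\end{thm}

\begin{proof}
(A) By stopping, we may assume that $X$ is a martingale, constant after a fixed time $t$, with $\EE X^*_t<\infty$ and $\EE\phi(X_t)<\infty$. The process $Y:=\phi(X)$ is optional, and $0\le Y_\sigma\le\EE[\phi(X_t)|\cF_\sigma]$ for stopping times $\sigma\le t$. So $Y$ is of class (D), and it is finite by the optional section theorem.

If $X$ jumps from $x$ to $y$, then
\begin{equation}\label{e.liminf}
F_\phi(x,y)\le\liminf_{n\to\infty}F_{\phi_n}(x,y).
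\end{equation}
For $x\in D$ this holds because $g_n(x)=g(x)$ for large $n$. For $x\notin D$ we let $n\to\infty$ and then $\varepsilon\downarrow0$ in the inequality $\la g_n(x),y-x\ra\le(\phi_n(x+\varepsilon(y-x))-\phi_n(x))/\varepsilon$, and we use admissibility.

Put $S_u:=\sum_{0<r\le u}F_\phi(X_{r-},X_r)$. For stopping times $\rho\le\sigma\le t$, we apply Lemma~\ref{l.jumps} to $\phi_n$ and the $(\cF_{\rho+u})$-martingale $u\mapsto X_{(\rho+u)\wedge\sigma}$. By \eqref{e.liminf} and Fatou's lemma,
\[
\EE\sum_{\rho<r\le\sigma}F_\phi(X_{r-},X_r)\le\lim_{n\to\infty}\EE[\phi_n(X_\sigma)-\phi_n(X_\rho)]=\EE[Y_\sigma-Y_\rho].
\]
Thus $S$ is integrable and c\`adl\`ag, and Theorem~\ref{t.Mertens} applies to $Y-S$. It gives $Y=Y_0+S+M+C$, with a martingale $M$ and a predictable nondecreasing process $C$, both starting from $0$.

We claim that $C$ is left-continuous. Let $T$ be a predictable time with $0<T\le t$. We have $\EE[\Delta M_T|\cF_{T-}]=0$, $\EE[\Delta X_T|\cF_{T-}]=0$, and
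\[
Y_T-\Delta S_T=\phi(X_{T-})+\la g(X_{T-}),\Delta X_T\ra.
\]
Conditioning on $\cF_{T-}$, on each of the events $\{\|g(X_{T-})\|\le n\}\in\cF_{T-}$, we get
\[
0\le C_T-C_{T-}=\EE[Y_T-\Delta S_T|\cF_{T-}]-Y_{T-}=\phi(X_{T-})-Y_{T-}\le0.
\]
The last inequality is the lower semicontinuity of $\phi$. The claim follows from the predictable section theorem. Hence $V:=Y_0+S+C$ satisfies Definition~\ref{d.V}. We record that here $V_t$ is integrable and $\phi(X)-V=M$ is a martingale.

(B) Let $K_n$ be the set of those $x$ for which $\phi$ is finite and $n$-Lipschitz on the open ball of radius $1/n$ about $x$. On such a ball $\phi_n=\phi$ and $g_n=g$. The sets $K_n$ are closed and increasing, and each compact subset of $U$ lies in one of them. Take a reducing sequence $(T_n)$ and let
\[
R_n:=T_n\wedge\inf\{t:X_t\notin K_n\}.
\]
The values and left limits of a c\`adl\`ag path on $[0,t]$ form a compact set, so $R_n\uparrow\infty$. We have $X_t\in K_n$ for $t<R_n$, and $X_{t-}\in K_n$ for $0<t\le R_n$. Thus $(\phi-\phi_n)(X^{R_n})$ vanishes before $R_n$, and is nonnegative and constant from $R_n$ on. Moreover,
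\[
F_\phi(X_{t-},X_t)=F_{\phi_n}(X_{t-},X_t)+(\phi-\phi_n)(X_t),\quad0<t\le R_n.
\]
Since $V^{\phi_n}(X^{R_n})$ exists by (A), the process $V^{\phi_n}(X^{R_n})+(\phi-\phi_n)(X^{R_n})$ is the $\phi$-variation of $X^{R_n}$.
\end{proof}

The next result shows that $V^\phi(X)$ is a variation in the usual sense. It also shows that the Riemann sums for the integral in \eqref{e.old} converge, whatever the space $E$.

\begin{prop}\label{p.approx}
In case {\rm(B)}, suppose that $\phi$ is G\^ateaux differentiable at $X_{r-}$ whenever $\Delta X_r\ne0$. Let $0=\tau^j_0\le\dots\le\tau^j_{k_j}$ be finite stopping times such that $\tau^j_{k_j}\to\infty$ and $\max_k(\tau^j_{k+1}-\tau^j_k)\to0$ a.s. Then, uniformly for $u$ in compact sets, in probability,
\[
V^\phi(X)_u=\phi(X_0)+\lim_{j\to\infty}\sum_{k<k_j}F_\phi(X_{u\wedge\tau^j_k},X_{u\wedge\tau^j_{k+1}}).
\]
\end{prop}

\begin{proof}
Fix $t$. On $\{R_n>t\}$, nothing changes up to time $t$ if we replace $\phi,g,X$ by $\phi_n,g_n,X^{R_n}$, and the differentiability hypothesis is preserved. So we may assume that $\phi$ is $L$-Lipschitz and that $X$ is a martingale with $\EE X_t^*<\infty$. Let $(\sigma_k)$ consist of the times $\tau^j_k\wedge t$, followed by $t$; the added point is immaterial for large $j$. With $V:=V^\phi(X)$, the process
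\[
Z_u:=\phi(X_0)+\sum_kF_\phi(X_{u\wedge\sigma_k},X_{u\wedge\sigma_{k+1}})-V_u=\phi(X_u)-V_u-\sum_k\la g(X_{\sigma_k}),X_{u\wedge\sigma_{k+1}}-X_{u\wedge\sigma_k}\ra
\]
is a martingale. Its increments $d_k:=F_\phi(X_{\sigma_k},X_{\sigma_{k+1}})-(V_{\sigma_{k+1}}-V_{\sigma_k})$ have mean zero, so $\EE\sum_k|d_k|\le2\EE V_t$. Also $|d_k|\le4LX_t^*+V_t$.

We claim that $\max_k|d_k|\to0$ a.s.\ as $j\to\infty$. By compactness, it is enough to consider intervals $(u,v]$ shrinking to a point $r$. If $v<r$ or $u\ge r$, then both $F_\phi(X_u,X_v)\le2L\|X_v-X_u\|$ and $V_v-V_u$ tend to $0$. If $u<r\le v$, then $V_v-V_u\to F_\phi(X_{r-},X_r)$, and $F_\phi(X_u,X_v)$ has the same limit. This is clear when $\Delta X_r=0$, and otherwise it follows from the norm-to-weak$^*$ continuity of $g$ at $X_{r-}$.

By Davis' inequality \eqref{e.Davis}, the Cauchy--Schwarz inequality and dominated convergence,
\[
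\EE|Z_t|\le C\Big(\EE\max_k|d_k|\Big)^{1/2}\Big(\EE\sum_k|d_k|\Big)^{1/2}\to0.
\]
Doob's weak-type inequality finishes the proof.
\end{proof}

\subsection{The $\phi$-isometry}
Below, $V_\infty:=\lim_{t\to\infty}V_t$, and expectations of nonnegative variables may be infinite.

\begin{lem}\label{l.exp}
Suppose that $V=V^\phi(X)$ exists. If $\sigma$ is a bounded stopping time and $X^\sigma$ is a martingale, then $\EE V_\sigma=\EE\phi(X_\sigma)$. For every stopping time $\tau$ and every reducing sequence $(T_n)$,
\begin{equation}\label{e.sup}
\EE V_\tau=\sup_n\EE\phi(X_{\tau\wedge T_n}).
\end{equation}
\end{lem}

\begin{proof}
Let $(\rho_k)$ reduce $\phi(X)-V$. Then $\EE\phi(X_{\sigma\wedge\rho_k})=\EE V_{\sigma\wedge\rho_k}\uparrow\EE V_\sigma$. The limit is at least $\EE\phi(X_\sigma)$ by Fatou's lemma, and at most $\EE\phi(X_\sigma)$ by Jensen's inequality. Taking $\sigma=\tau\wedge T_n$, we get \eqref{e.sup}.
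\end{proof}

We come to the main result.

\begin{thm}\label{t.main}
Let $E$ be a separable Banach space and let $\phi:E\to[0,\infty]$ be convex, lower semicontinuous and not identically infinite. For an admissible local martingale $X$, consider the conditions:
\begin{itemize}
\item[(1)] $X$ is a martingale and $\EE\phi(X_t)<\infty$ for all $t\ge0$.
\item[(2)] $V^\phi(X)$ exists and $\EE V^\phi(X)_t<\infty$ for all $t\ge0$.
\end{itemize}
Then the following statements hold.
\begin{itemize}
\item[(a)] Condition {\rm(1)} implies {\rm(2)} and the $\phi$-isometry \eqref{e.iso}. In fact, \eqref{e.iso} holds in $[0,\infty]$ for every martingale that has a $\phi$-variation.
\item[(b)] If $\phi$ satisfies \eqref{e.G}, then {\rm(2)} implies {\rm(1)}. More generally, under \eqref{e.G}, if $V^\phi(X)$ exists and $\tau$ is a finite stopping time with $\EE V^\phi(X)_\tau<\infty$, then $X^\tau$ is a uniformly integrable martingale and $\EE\phi(X_\tau)=\EE V^\phi(X)_\tau$.
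\item[(c)] If $\phi$ does not satisfy \eqref{e.G}, then some continuous local martingale satisfies {\rm(2)} and is not a martingale.
\end{itemize}
For finite $\phi$, admissibility and the existence of $V^\phi(X)$ are automatic.
\end{thm}

\begin{proof}
Part (a) follows from Jensen's inequality, Theorem~\ref{t.exist}(A) and Lemma~\ref{l.exp}. The last sentence follows from Theorem~\ref{t.exist}(B).

(b) Let $(T_n)$ reduce $X$, let $A:=\EE V^\phi(X)_\tau$, and let $\sigma\le\tau$ be a stopping time. By \eqref{e.sup}, $\EE\phi(X_{\sigma\wedge T_n})\le A$, and so (G1) gives
\[
c\,\EE\|X_{\sigma\wedge T_n}\|\le A+C-\la\ell,\EE X_0\ra.
\]
By Fatou's lemma, $X_\sigma$ is integrable. Therefore, in the norm of $E$,
\[
v_n:=\EE[X_{T_n};T_n<\sigma]=\EE X_0-\EE[X_\sigma;\sigma\le T_n]\longrightarrow v:=\EE X_0-\EE X_\sigma.
\]
For every $\ell'\in\dom\phi^*$ we have $\la\ell',v_n\ra\le A+\phi^*(\ell')\PP(T_n<\sigma)$, and hence $\la\ell',v\ra\le A$. Thus $\phi^\infty(v)<\infty$, and $v=0$ by (G2).

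Given $s\ge0$ and $\Gamma\in\cF_s$, we apply this to $\tau$ and to the stopping time equal to $\tau\wedge s$ on $\Gamma$ and to $\tau$ elsewhere. We get $X_{\tau\wedge s}=\EE[X_\tau|\cF_s]$. By Jensen's inequality and Fatou's lemma, the right-hand side of \eqref{e.sup} now equals $\EE\phi(X_\tau)$. For $\tau=t$ we see that (2) implies (1).

(c) Fix $x_0\in\dom\phi$. By Theorem~\ref{t.exist}(A) and \eqref{e.sup}, it suffices to find a continuous local martingale $X$ which is not a martingale, and for which $\sup_\sigma\EE\phi(X_\sigma)<\infty$ over bounded stopping times $\sigma$.

Suppose that (G2) fails, so $\phi^\infty(v)<\infty$ for some $v\ne0$. Let $R$ be the reciprocal of a three-dimensional Bessel process starting from $1$. It is a positive continuous local martingale and not a martingale. For $X:=x_0+Rv$, \eqref{e.rec} gives $\EE\phi(X_\sigma)\le\phi(x_0)+\phi^\infty(v)$.

Suppose that (G1) fails. We claim that for each $k\ge1$ there is an $E$-valued random variable $\xi_k$ with finitely many values such that
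\[
\EE\|\xi_k\|>2^kw_k,\qquad\text{where }w_k:=1+\|\EE\xi_k\|+\EE\phi(\xi_k).
\]
Otherwise, for some $k$, the convex function
\[
q(x):=\inf\big\{\EE[2^k\phi(\xi)-\|\xi\|]:\ \xi\text{ has finitely many values},\ \EE\xi=x\big\}
\]
satisfies $q(x)\ge-2^k(1+\|x\|)$ for all $x$. Its epigraph is nonempty and disjoint from the open convex set $\{(x,s):s<-2^k(1+\|x\|)\}$. A closed hyperplane separating the two sets is not vertical, since the second set projects onto $E$. So $q$ has a continuous affine minorant. As $q\le2^k\phi-\|\cdot\|$, this yields (G1), a contradiction.

We realize each $\xi_k$ as a function of $\beta_1$, where $\beta$ is a Brownian motion, and we let $\xi_0:=x_0$. Let $K$ be independent of $\beta$, with $\PP(K=k)=2^{-k}/w_k$ for $k\ge1$ and the remaining mass at $0$. We use the filtration of $\beta$, enlarged by $K$ at time $0$, and put
\[
X_t:=\sum_{k\ge0}\mathbf 1_{\{K=k\}}\EE[\xi_k|\cF_t].
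\]
Then $\EE\|X_0\|\le1+\|x_0\|$, and $X$ is a continuous local martingale reduced by $T_n:=n\mathbf 1_{\{K\le n\}}$. By Jensen's inequality, $\EE\phi(X_\sigma)\le\sum_k\PP(K=k)\EE\phi(\xi_k)\le1+\phi(x_0)$. However, $\EE\|X_1\|=\sum_k\PP(K=k)\EE\|\xi_k\|=\infty$.
\end{proof}

\subsection{The defect of the isometry}
A local martingale may lose mass at infinity. On the line, this loss was studied by Az\'ema, Gundy and Yor \cite{AGY}, Elworthy, Li and Yor \cite{ELY}, and Hulley and Ruf \cite{HR}. It produces the default terms in option prices; see Kardaras, Kreher and Nikeghbali \cite{KKN}. We record the directions of the loss by a concentration measure, an idea from the theory of generalized Young measures \cite{AB}. Let $B$ be the closed unit ball of $E^{**}$, with the weak$^*$ topology.

\begin{thm}\label{t.defect}
Let $X$ be a local martingale with a reducing sequence $(T_n)$, and let $\tau$ be a finite stopping time such that $\sup_n\EE\|X_{\tau\wedge T_n}\|<\infty$. There is a finite Radon measure $m$ on $B$ such that
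\begin{equation}\label{e.defect}
\EE V^\phi(X)_\tau=\EE\phi(X_\tau)+\int_B\phi^\infty(\theta)\,m(\dd\theta)
\end{equation}
for all $\phi$ and $g$ for which $V^\phi(X)$ exists. If $E=\R^d$, then exactly one such measure is concentrated on the unit sphere.
\end{thm}

\begin{proof}
Define Radon measures $m_n$ on the compact space $B$ by
\[
\int f\,\dd m_n:=\EE\big[\|X_{T_n}\|\,f(X_{T_n}/\|X_{T_n}\|);\ T_n<\tau,\ X_{T_n}\ne0\big],\quad f\in C(B).
\]
Their masses are bounded, so they have a weak$^*$ cluster point $m$. For a finite set $\Lambda$ with $0\in\Lambda\subset\dom\phi^*$, let
\[
\phi_\Lambda(x):=\max_{\ell\in\Lambda}\big(\la\ell,x\ra-\phi^*(\ell)\big),\qquad p_\Lambda(\theta):=\max_{\ell\in\Lambda}\la\ell,\theta\ra.
\]
Both functions are nonnegative, $p_\Lambda$ is positively homogeneous and continuous on $B$, and $\phi_\Lambda-p_\Lambda$ is bounded on $E$. Hence
\[
\EE\phi_\Lambda(X_{\tau\wedge T_n})=\EE[\phi_\Lambda(X_\tau);\tau\le T_n]+\int p_\Lambda\,\dd m_n+O\big(\PP(T_n<\tau)\big).
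\]
The left-hand side is bounded and nondecreasing in $n$. The first term on the right tends to $\EE\phi_\Lambda(X_\tau)<\infty$. So $\int p_\Lambda\,\dd m_n$ converges, necessarily to $\int p_\Lambda\,\dd m$, and
\[
\sup_n\EE\phi_\Lambda(X_{\tau\wedge T_n})=\EE\phi_\Lambda(X_\tau)+\int p_\Lambda\,\dd m.
\]
As $\Lambda$ increases, $\phi_\Lambda\uparrow\phi$ and $p_\Lambda\uparrow\phi^\infty$. Integrals against Radon measures commute with suprema of increasing nets of nonnegative continuous functions, and all Borel probability measures on $E$ are Radon. Taking the supremum over $\Lambda$ and using \eqref{e.sup}, we get \eqref{e.defect}.

If $E=\R^d$, then the unit sphere is closed and carries every $m_n$, so it carries $m$. For finite nonnegative sublinear $p$ we have $p^\infty=p$ and $\EE p(X_\tau)<\infty$, so \eqref{e.defect} determines $\int p\,\dd m$. By the lattice version of the Stone--Weierstrass theorem, differences of such functions are dense in the continuous functions on the sphere. This gives uniqueness.
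\end{proof}

If the $L^1$ bound in Theorem~\ref{t.defect} fails, then \eqref{e.sup} gives $\EE V^\phi(X)_\tau=\infty$ whenever $\phi$ satisfies (G1) and the variation exists.

\section{Applications}\label{s.app}

\subsection{Burkholder--Davis--Gundy inequalities}
Bogdan and Wi\k{e}cek \cite{BW} used the Bregman divergence to prove the classical Burkholder inequality. For vector-valued martingales, two-sided estimates of $X^*$ by the covariation form characterize UMD spaces; see Yaroslavtsev \cite{Y2}. We show that estimates by the Bregman variation hold in all spaces. The proof applies the $\phi$-isometry to functions of linear growth, which are never moderate.

Let $\psi,\Phi:[0,\infty)\to[0,\infty)$ be convex functions that vanish exactly at $0$, with $\Phi(2u)\le K_\Phi\Phi(u)$ for all $u$. Consider the condition
\begin{equation}\label{e.nabla}\tag{$\nabla_2$}
\text{there is $K>1$ such that }\ \psi(Ku)\ge2K\psi(u)\ \text{ for all }u\ge0.
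\end{equation}
For Young functions it is equivalent to $\psi^*\in\Delta_2$.

\begin{thm}\label{t.BDG}
Let $\phi:=\psi(\|\cdot\|)$, let $X$ be an $E$-valued local martingale, and put $W:=\psi^{-1}(V^\phi(X))$. Then
\begin{equation}\label{e.BDG1}
\EE\Phi(W_\infty)\le C\,\EE\Phi(X^*_\infty),
\end{equation}
where $C$ depends only on $K_\Phi$. Under \eqref{e.nabla}, we also have
\begin{equation}\label{e.BDG2}
\EE\Phi(X^*_\infty)\le C'\,\EE\Phi(W_\infty),
\end{equation}
where $C'$ depends only on $K_\Phi$ and $K$. If \eqref{e.nabla} fails and $E\neq\{0\}$, then \eqref{e.BDG2} with $\Phi(u)=u$ fails for every constant.
\end{thm}

In particular, for $\phi(x)=\|x\|^q$ with $1<q<\infty$,
\[
\EE\sup_{t\ge0}\|X_t\|^p\asymp\EE\big[V^\phi(X)_\infty^{p/q}\big],\quad1\le p<\infty,
\]
with constants depending only on $p$ and $q$. For $q=2$ and $E=\R$, these are the classical inequalities. We follow the good-$\lambda$ method \cite{Bu}, and we control the last jump by a compensator, in the spirit of Davis \cite{Da}.

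\begin{proof}
\emph{Step 1: truncation.} Write $V:=V^\phi(X)$. Recall that $\ell\in\partial\phi(x)$ if and only if $\la\ell,x\ra=\|\ell\|\|x\|$ and $\psi'_-(\|x\|)\le\|\ell\|\le\psi'_+(\|x\|)$, where $\psi'_-(0):=0$. The same is true for every nondecreasing convex function of the norm. Given $L>0$, let
\[
\bar\psi(u):=\int_0^u(\psi'_+\wedge L),\qquad\bar\phi:=\bar\psi(\|\cdot\|),\qquad\bar g:=\min(1,L/\|g\|)\,g.
\]
Then $\bar\phi$ is $L$-Lipschitz, $\bar\phi$ and $\phi-\bar\phi$ are nonnegative and convex, and $\bar g$ and $g-\bar g$ are selections of their subdifferentials. Let $\bar F$ and $\bar V$ correspond to $\bar\phi$ and $\bar g$. By uniqueness, $V=\bar V+V^{\phi-\bar\phi}(X)$, so $\bar V\le V$.

If $\psi'_+(r)\le L$, then $\bar V=V$ before $\zeta:=\inf\{t:\|X_t\|>r\}$. Indeed, $\phi-\bar\phi$ and $g-\bar g$ vanish on the closed ball of radius $r$, so $(\phi-\bar\phi)(X^\zeta)$ is itself the $(\phi-\bar\phi)$-variation of $X^\zeta$.

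Let $(T_k)$ reduce $X$. By Lemma~\ref{l.exp}, for all stopping times $S$ and $T\le T_k$,
\begin{equation}\label{e.inc}
\EE[\bar V_T-\bar V_{S\wedge T}]=\EE[\bar\phi(X_T)-\bar\phi(X_{S\wedge T})]=\EE\bar F(X_{S\wedge T},X_T).
\end{equation}

\emph{Step 2: compensators.} Let $A\ge0$ be adapted, c\`adl\`ag and nondecreasing, with $\EE\Phi(A_\infty)<\infty$. Then $A_\infty$ is integrable. Let $\tilde A$ be the compensator of $A-A_0$. For $r>0$, the time $\inf\{t:\tilde A_t\ge r\}$ is positive and predictable. Let $(\rho_k)$ announce it. Then $\tilde A_{\rho_k}\le r$, and $\rho_k\uparrow\infty$ on $\{\tilde A_\infty<r\}$. If $T\le\rho_k$ and $A_S\le r$ on $\{S<T\}$, then
\begin{equation}\label{e.comp}
\EE[A_T;S<T]\le r\PP(S<T)+\EE[\tilde A_T-\tilde A_{S\wedge T}]\le2r\PP(S<\infty).
\end{equation}
Below, $\lambda>0$, $0<\delta\le1/6$, and $r:=\delta\lambda$.

\emph{Step 3: proof of \eqref{e.BDG1}.} We may assume that $\EE\Phi(X^*_\infty)<\infty$. Take $A:=X^*$, $L:=\psi'_+(r)$, and
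\[
S:=\inf\{t:W_t>\lambda\},\qquad T:=\zeta\wedge\rho_k\wedge T_k,\qquad\Gamma:=\{W_\infty>2\lambda,\ A_\infty\vee\tilde A_\infty<r\}.
\]
On $\Gamma$ we have $\bar V=V$, $0<S<\infty$, and $T\to\infty$ as $k\to\infty$. The jumps of $V$ there are at most $\psi(r)+2rL\le\psi(3r)$. Since $\psi$ is superadditive, on $\Gamma$ we get $V_S\le\psi(\lambda+3r)\le\psi(3\lambda/2)$, and hence $V_\infty-V_S\ge\psi(\lambda/2)$. By Fatou's lemma, \eqref{e.inc} and \eqref{e.comp},
\[
\psi(\lambda/2)\PP(\Gamma)\le\sup_k\EE[\bar\phi(X_T);S<T]\le2Lr\,\PP(W_\infty>\lambda).
\]
By convexity, $Lr\le\psi(2r)\le4\delta\psi(\lambda/2)$. Thus $\PP(\Gamma)\le8\delta\,\PP(W_\infty>\lambda)$, and \eqref{e.BDG1} follows from Lemma~\ref{l.good} and \eqref{e.conv}.

\emph{Step 4: proof of \eqref{e.BDG2}.} The function $a(u):=\psi(u)/u$ is nondecreasing, and $a(Ku)\ge2a(u)$. With $\kappa:=2K^3$, we get
\begin{equation}\label{e.slope}
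\psi'_+(u)\le2a(2u)\le a(\kappa u)/4,\quad u>0.
\end{equation}
Since $\la g(x),x\ra\ge\phi(x)$, we have $F_\phi(x,y)\ge\phi(y)-\|g(x)\|\|y\|$, and likewise for $\bar F$. If $\|y\|>\kappa\|x\|$, then \eqref{e.slope} yields $F_\phi(x,y)\ge\frac34\psi(\|y\|)\ge\psi(\|y\|/2)$. Therefore
\begin{equation}\label{e.jump}
\|X_0\|=W_0,\qquad\|X_t\|\le\max(\kappa\|X_{t-}\|,2W_t),\quad t>0.
\end{equation}
Put $R:=\kappa^2\lambda$ and $L:=a(R)$. For $u\ge2R$ we have $\bar\psi(u)\ge L(u-R)\ge Lu/2$. For $\|x\|\le\kappa\lambda$, \eqref{e.slope} gives $\|\bar g(x)\|\le L/4$. Thus
\begin{equation}\label{e.low}
\bar F(x,y)\ge LR/2\qquad\text{if }\|x\|\le\kappa\lambda\text{ and }\|y\|\ge2R.
\end{equation}

We may assume that $\EE\Phi(W_\infty)<\infty$. Take $A:=W$ and
\begin{gather*}
S:=\inf\{t:\|X_t\|>\lambda\},\qquad T:=\inf\{t:\|X_t\|>2R\text{ or }W_t>r\}\wedge\rho_k\wedge T_k,\\
\Gamma:=\{X^*_\infty>2R,\ A_\infty\vee\tilde A_\infty<r\}.
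\end{gather*}
We claim that $\bar V_T\le(4\kappa+5)LW_T$ on $\{S<T\}$. If $W_T\le R$, then $\bar V_T\le\psi(W_T)\le LW_T$. If $W_T>R$, then $\|X_{T-}\|\le2R\le2W_T$, and $\|X_T\|\le2\kappa W_T$ by \eqref{e.jump}. Hence
\[
\bar V_T\le\psi(r)+2L\|\Delta X_T\|\le LW_T+4(1+\kappa)LW_T,
\]
as claimed. On $\Gamma$, \eqref{e.jump} gives $\|X_S\|\le\kappa\lambda<2R$. For large $k$ we also have $\|X_T\|\ge2R$ and $S<T$ there. By \eqref{e.low}, Fatou's lemma, \eqref{e.inc} and \eqref{e.comp},
\[
\tfrac12LR\,\PP(\Gamma)\le\sup_k\EE[\bar V_T;S<T]\le2(4\kappa+5)Lr\,\PP(X^*_\infty>\lambda).
\]
Since $\kappa\ge2$, we get $\PP(\Gamma)\le13\delta\,\PP(X^*_\infty>\lambda)$. Now Lemma~\ref{l.good}, with $\alpha=2\kappa^2$, and \eqref{e.conv} give \eqref{e.BDG2}.

\emph{Step 5: necessity of \eqref{e.nabla}.} If \eqref{e.nabla} fails, then for every $K>1$ there is $s>0$ with $\psi(Ks)<2K\psi(s)$. Let $X:=\beta v$, where $\|v\|=1$ and $\beta$ is a Brownian motion started at $s$ and stopped on leaving $(0,Ks)$. Then $\PP(X^*_\infty>u)=s/u$ for $s<u<Ks$, so $\EE X^*_\infty=s(1+\log K)$. By \eqref{e.sup}, $\EE V_\infty=\psi(Ks)/K\le\psi(2s)$. Since $\psi^{-1}$ is concave, $\EE W_\infty\le2s$. It remains to let $K\to\infty$.
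\end{proof}

\subsection{Examples}\label{s.ex}
The Young functions $e^{|x|}-|x|-1$ and $|x|\log(1+|x|)$ are not moderate, but they satisfy \eqref{e.G}. So does $\|x\|^q$ for $q>1$, on any $E$, whether or not the norm is smooth.

Let $\phi(x):=\sum_i(x_i\log x_i-x_i+1)$ on $[0,\infty)^d$, and $\phi:=\infty$ elsewhere in $\R^d$. Let $g(x)_i:=\log x_i$ if $x_i>0$, and $g(x)_i:=0$ otherwise. A nonnegative local martingale cannot jump from $0$, so every local martingale in $[0,\infty)^d$ is admissible, even if it reaches the boundary. Condition \eqref{e.G} holds, and the jumps of $V^\phi(X)$ are generalized Kullback--Leibler divergences.

On $\ell^1$, let $\phi(x):=\|x\|+\sum_n(|x_n|-n)_+^2$. The set $\dom\phi^*$ contains the unit ball of $\ell^\infty$ and all finitely supported sequences, so \eqref{e.G} holds. It does not contain $(2,2,\dots)$, as we see by testing on $ne_n$. Thus, in general, \eqref{e.G} is strictly weaker than the finiteness of $\phi^*$.

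On $\ell^2$, let $\phi(x):=\sup_n2^n|x_n|$ and $X:=\sum_n2^{-n}\beta^ne_n$, where the $\beta^n$ are independent Brownian motions started at $0$ and stopped at $\pm1$. Then $X$ is a bounded continuous martingale, and $V^\phi(X)_t=\phi(X_t)=\mathbf 1_{\{t>0\}}$. This is why Definition~\ref{d.V} does not ask for right-continuity of $V$.

Finally, for $E=\R$ the measure in Theorem~\ref{t.defect} is given by $m(\{\pm1\})=\lim_n\EE[X_{T_n}^\pm;T_n<\tau]$. Let $X$ be a Brownian motion started at $0$, and let $\tau$ be its hitting time of $1$. It is noted in \cite{BKP} that the isometry fails at $\tau$. Here $m=\delta_{-1}$, and \eqref{e.defect} becomes
\[
\EE V^\phi(X)_\tau=\phi(1)+\lim_{r\to\infty}\phi(-r)/r
\]
for every convex $\phi:\R\to[0,\infty)$.

\appendix
\section{Tools from martingale theory}\label{a}

The first result is the Mertens decomposition of optional strong submartingales; see \cite[Appendix 1, Theorem 20]{DM}. Recall that a process is of class (D) if its values at stopping times are uniformly integrable.

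\begin{thm}\label{t.Mertens}
Let $Z$ be a real optional process of class {\rm(D)} on $[0,t]$ such that $\EE Z_\rho\le\EE Z_\sigma$ for all stopping times $\rho\le\sigma\le t$. Then $Z=Z_0+M+C$, where $M_0=C_0=0$, $M$ is a c\`adl\`ag martingale, and $C$ is predictable, nondecreasing and integrable, but not necessarily right-continuous.
\end{thm}

By Davis' inequality \cite{Da}, there is an absolute constant $C$ such that every finite real martingale difference sequence $(d_k)$ satisfies
\begin{equation}\label{e.Davis}
\EE\Big|\sum_kd_k\Big|\le C\,\EE\Big(\sum_kd_k^2\Big)^{1/2}.
\end{equation}
For $\Phi$, $A$ and $\tilde A$ as in Section~\ref{s.app}, the convexity lemma of Burkholder, Davis and Gundy (see \cite{LLP}) states that
\begin{equation}\label{e.conv}
\EE\Phi(\tilde A_\infty)\le C\,\EE\Phi(A_\infty),
\end{equation}
where $C$ depends only on $K_\Phi$. The last result is a special case of \cite[Lemma 7.1]{Bu}.

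\begin{lem}\label{l.good}
Let $\xi,\eta$ be $[0,\infty]$-valued random variables, and let $\alpha>1$ and $c>0$. Suppose that
\[
\PP(\xi>\alpha\lambda,\ \eta<\delta\lambda)\le c\delta\,\PP(\xi>\lambda),\qquad\lambda>0,\quad0<\delta\le1/6.
\]
Then $\EE\Phi(\xi)\le C\,\EE\Phi(\eta)$, where $C$ depends only on $\alpha$, $c$ and $K_\Phi$.
\end{lem}

\end{document}
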